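\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\F}{\mathscr F}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\log^{\star}}
\DeclareMathOperator{\crad}{crad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Optimal regularity of the Poincar\'e metric]{Optimal regularity of the Poincar\'e metric of singular holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

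\begin{abstract}
For a Brody hyperbolic foliation with non-degenerate singularities on a compact complex manifold, we prove a dichotomy. The leafwise Poincar\'e metric is H\"older continuous if the eigenvalues at each singular point lie on a half-line. Otherwise, its modulus of continuity is exactly of order $|\log\delta|^{-2}$. The second case always occurs on projective spaces, and for singular foliations of surfaces. On surfaces, we also determine which degenerate singularities allow a logarithmic modulus of continuity.
\end{abstract}

\maketitle

\section{Introduction}

A foliation of degree at least $2$ on $\PP^n$ with non-degenerate singularities has hyperbolic leaves and is even Brody hyperbolic, by results of Glutsyuk~\cite{Glu} and Lins Neto~\cite{LN}. The Poincar\'e metric of the leaves then supplies the time with respect to which entropy, heat diffusion and Lyapunov exponents are defined; see the survey~\cite{Ng}. These theories require some control of the variation of this metric from leaf to leaf.

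Let $\F=(M,\mathscr L,E)$ be a holomorphic foliation by hyperbolic curves on a compact Hermitian manifold $(M,g_M)$ of dimension $n\geq2$, with finite singular set $E$. Its leafwise Poincar\'e metric is written $4g_M/\eta^2$, and $\F$ is \emph{Brody hyperbolic} if $\eta$ is bounded. With $\ls=1+|\log|$, we put
\[
\rho(x)=\min(1,d(x,E)),\qquad \ell(x)=\ls\rho(x),\qquad
\omega(\delta)=\sup_{d(x,y)\leq\delta}|\eta(x)-\eta(y)|,
\]
where $x,y\in M\setminus E$ and $0<\delta\leq1$. Dinh, Nguy\^en and Sibony proved that $\eta$ is H\"older continuous when $E=\emptyset$~\cite{DNS1}. They obtained the next statement for linearizable singularities~\cite{DNS2}, and Bacher removed that restriction.

\begin{thm}[Bacher~\cite{Bac}]\label{thmB}
If $\F$ is Brody hyperbolic and its singularities are non-degenerate, there are $C>0$ and $\alpha\in(0,1)$ such that
\begin{equation}\label{eqB}
|\eta(x)-\eta(y)|\leq C\left(\frac{\max(\ell(x),\ell(y))}{\ls d(x,y)}\right)^{\alpha},\qquad x,y\in M\setminus E.
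\end{equation}
\end{thm}

This leaves three questions: what the best exponent is, whether $\eta$ is in fact H\"older continuous, and which other singularities can be allowed. Our main theorem answers the first two for every foliation covered by Theorem~\ref{thmB}. Call a non-degenerate singularity \emph{positive} if all ratios of its eigenvalues are positive real numbers.

\begin{thm}\label{main}
Let $\F$ be a Brody hyperbolic foliation with non-degenerate singularities on a compact complex manifold.
\begin{enumerate}
\item There is $C>0$ such that
\begin{equation}\label{sharp}
\eta(x)-\eta(y)\leq C\,\eta(x)\left(\frac{\ell(x)}{\ls d(x,y)}\right)^{2},\qquad x,y\in M\setminus E.
\end{equation}
Consequently, \eqref{eqB} holds with $\alpha=2$, and $\omega(\delta)\leq C(\ls\delta)^{-2}$.
\item Suppose that $p\in E$ is not positive. Let $L$ be a leaf containing a punctured separatrix at $p$ (there is always one), and let $V$ be a non-empty open subset of the Riemann surface $L$. There is $c>0$ such that, for every small $\delta$, some $x\in V$ and $y\in M\setminus E$ satisfy
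\[
d(x,y)\leq\delta,\qquad |\eta(x)-\eta(y)|\geq c(\ls\delta)^{-2}.
\]
\item If all the singularities are positive, then $\omega(\delta)\leq C\delta^\beta$ for some $C,\beta>0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
In Theorem~\ref{main}, suppose that $\F$ has degree $d\geq2$ on $\PP^n$, or that $M$ is a surface and $E\neq\emptyset$. Then $\omega(\delta)\asymp(\ls\delta)^{-2}$, the estimate~\eqref{eqB} fails for every $\alpha>2$, and $\eta$ is not locally H\"older continuous on $M\setminus E$.
\end{cor}

If moreover the leaves are dense, as in the examples of Loray and Rebelo~\cite{LR}, then $\eta$ is H\"older continuous on no open set.

We answer the third question in dimension $2$. A \emph{weak separatrix} of $\F$ is the formal central curve of a saddle-node of the reduction of singularities, when this curve is not contained in the exceptional divisor. It may be convergent or divergent.

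\begin{thm}\label{surf}
Let $\F$ be a Brody hyperbolic foliation with arbitrary singularities on a compact complex surface.
\begin{enumerate}
\item The estimate~\eqref{eqB} holds for some $\alpha>0$ if and only if $\F$ has no convergent weak separatrix.
\item The estimate~\eqref{sharp} holds if and only if $\F$ has no weak separatrix. If there is one, \eqref{sharp} fails with any positive exponent in place of $2$.
\end{enumerate}
\end{thm}

We do not find the best $\alpha$ in the presence of divergent weak separatrices, and we do not treat degenerate singularities for $n\geq3$. We also do not know whether case (3) of Theorem~\ref{main} occurs with $E\neq\emptyset$ for $n\geq3$.

For a family of compact curves acquiring a node, a term of order $|\log\delta|^{-2}$ appears in Wolpert's expansion of the hyperbolic metric~\cite{Wol}, refined by Melrose and Zhu~\cite{MZ}. This is the model for our exponent. Shcherbakov~\cite{Shc} attributes to Deroin the fact that the Poincar\'e metric of the local foliation near a hyperbolic singularity is not smooth.

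Our upper estimates start from an idea of~\cite{DNS1,DNS2,Bac}: one projects a large part of a leaf almost conformally onto a nearby leaf. Those papers use a hyperbolic disk. We use a star-shaped domain from which only the deep excursions towards $E$ are removed, and we bound the area that is lost. For the lower estimate, we show that a better regularity would force the leaves near a separatrix to look like half-planes at a large scale, whereas an unstable direction expels them.

Section~\ref{prelim} collects known facts, and Section~\ref{proj} compares two nearby leaves. Theorem~\ref{main} and its corollary are proved in Section~\ref{secmain}, and Theorem~\ref{surf} in Section~\ref{secsurf}.

\subsection*{Notations}
We write $\D$ for the unit disk, $d_P$ for the Poincar\'e distance of curvature $-1$, and $\D_R$ for the disk of hyperbolic radius $R$ about $0$. The letters $c,C$ stand for positive constants that may change at each occurrence, and $a\asymp b$ means $cb\leq a\leq Cb$.

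\section{Preliminaries}\label{prelim}

\subsection{Poincar\'e metric and holonomy}
From now on, $\F$ is Brody hyperbolic. Let $u_x\colon\D\to L_x$ be a uniformization of the leaf through $x$, with $u_x(0)=x$. Then $\eta(u_x(\zeta))=(1-|\zeta|^2)\|u_x'(\zeta)\|$. Since $\eta$ is bounded, $u_x$ maps a disk of fixed radius into a chart, and Cauchy's estimates give
\begin{equation}\label{cauchy}
\big|d(x,u_x(\zeta))-\eta(x)|\zeta|\big|\leq C|\zeta|^2,\qquad
|\eta(u_x(\zeta))-\eta(x)|\leq C|\zeta|.
\end{equation}
We denote by $H_x(\zeta)$ the linear holonomy of $TM/T\F$ along $u_x([0,\zeta])$.

If $X$ is a local holomorphic generator of $\F$, put $\eta_X=\eta/\|X\|$. In the time $t$ of the flow $\varphi^t$ of $X$, the Poincar\'e length element is $2|dt|/\eta_X$. Hence $U=\log(2/\eta_X)$ solves Liouville's equation
\begin{equation}\label{liou}
\Delta U=e^{2U}.
\end{equation}
Its solutions are real analytic, and locally bounded families of solutions are relatively compact in $\mathscr C^\infty$. By the Schwarz lemma, $\eta_X(z)\geq s$ if $\varphi^t(z)$ is defined for $|t|<s$.

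Near $p\in E$, the generator $X$ has an isolated zero, so $\|X\|\geq c\rho^m$ for some $m\geq1$ by \L ojasiewicz's inequality. In particular, $\eta\geq c\rho^m$. The singularity is \emph{non-degenerate} if $DX(p)$ is invertible, and then $m=1$. When all the singularities are non-degenerate,
\begin{equation}\label{size}
\eta\asymp\rho\,\ell .
\end{equation}
This is~\cite[Proposition~4.2]{Bac}, which rests on~\cite{CMLN}.

\subsection{Some useful results}
For a simply connected domain $\Omega\ni0$, let $\crad\Omega=|\phi'(0)|$, where $\phi\colon(\D,0)\to(\Omega,0)$ is a Riemann map.

\begin{thm}[Rohde--Wong~{\cite[Theorem~1.2]{RW}}]\label{RW}
If $\frac12\overline\D\subset\Omega\subset\D$ and $\Omega$ is a simply connected domain, then $-\log\crad\Omega$ is comparable, with absolute constants, to the Euclidean area of the hyperbolic $1$-neighbourhood of $\D\setminus\Omega$.
\end{thm}

We also use the quasiconformal Schwarz lemma (\cite[Chapter~II]{LV}, together with Sto\"ilow factorization). A $K$-quasiregular map $\Psi\colon\D\to\D$ fixing $0$ satisfies
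\begin{equation}\label{qc}
|\Psi(\zeta)|\leq4^{1-1/K}|\zeta|^{1/K}.
\end{equation}

\section{Study of the projection onto a nearby leaf}\label{proj}

We shall project with respect to two different metrics, so we isolate what is needed of them.

\begin{defn}
A \emph{gauge} consists of a Hermitian metric $g\geq cg_M$ on $M\setminus E$ and a function $r\colon M\setminus E\to(0,1]$ with the following property. Each $z$ is the center of a flow box $\chi_z\colon\D\times\D^{n-1}\to M\setminus E$ in which the metric $r(z)^{-2}\chi_z^*g$ is bounded from below, and bounded with all its derivatives, uniformly in $z$.
\end{defn}

The pair $(g_M,c\rho^m)$ is a gauge, which we call \emph{standard}. Indeed, on the ball of radius $c\rho(z)^m$ about $z$, the holomorphic field $X/\|X(z)\|$ is close to a constant unit field.

Fix a gauge. We identify $TM/T\F$ with the $g$-orthogonal complement $N$ of $T\F$, and use the exponential map of $g$. A continuous section $s$ of $N$ over a piece of leaf is \emph{horizontal} if $\exp s$ locally takes its values in a plaque.

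\begin{lem}\label{local}
There are $c,C$ such that the following holds for every $z$, with $r=r(z)$ and $P=\chi_z(c\D\times\{0\})$.
\begin{enumerate}
\item Each $v\in N_z$ with $|v|\leq cr$ extends to a smooth horizontal section $s$ on $P$. If $H$ is the linear holonomy from $z$ in $P$, then $|s|\leq C|v|$ and $|s-Hv|\leq C|v|^2/r$. The map $\exp s$ is $(1+C|v|/r)$-quasiconformal onto its image.
\item Two horizontal sections of norm at most $cr$ on a connected open subset of $P$ coincide if they agree at one point.
\item If $d_g(z,y)\leq cr$, there is $v\in N_z$ such that $\exp_zv\in L_y$, $|v|\leq Cd_g(z,y)$ and $d_P(y,\exp_zv)\leq Cd_g(z,y)/r$.
\end{enumerate}
\end{lem}

\begin{proof}
Rescale so that $r=1$. For $z'\in P$ and $v\in N_{z'}$, let $G_{z'}(v)\in\D^{n-1}$ be the transverse coordinate of $\exp_{z'}v$. By the inverse function theorem, $G_{z'}$ is a diffeomorphism on a ball of fixed radius, with uniform bounds. A section is horizontal exactly when $G_{z'}(s(z'))$ is locally constant, which gives (2). The section $s(z')=G_{z'}^{-1}G_z(v)$ is uniformly smooth in $(z',v)$. It vanishes for $v=0$, where its derivative in $v$ is $H$. Taylor's formula gives (1). For (3), take the preimage under $G_z$ of the transverse coordinate of $y$, and apply the Schwarz lemma to the plaque of $y$.
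\end{proof}

\begin{prop}\label{compare}
For each gauge, there are $b,C$ with the following property. Let $\Omega\subset\D$ be open and star-shaped about $0$, and let $K\geq2$. Suppose that for all $\zeta\in\Omega$,
\begin{equation}\label{four}
\max\left(r(u_x(\zeta))^{-1},\ \|H_x(\zeta)\|_g,\ \|H_x(\zeta)^{-1}\|_g,\ \operatorname{length}_gu_x([0,\zeta])\right)\leq K.
\end{equation}
If $\delta=d_g(x,y)\leq K^{-b}$, then $\eta(x)\crad\Omega\leq\eta(y)+C\delta^{1/4}$.
\end{prop}

\begin{proof}
Lemma~\ref{local}(3) gives $v_0\in N_x$ with $|v_0|\leq C\delta$ and $\tilde y=\exp_xv_0\in L_y$. By~\eqref{cauchy}, $|\eta(y)-\eta(\tilde y)|\leq CK\delta$.

Given $\zeta\in\Omega$, cut $[0,\zeta]$ at points $\zeta_j$ into at most $CK^2$ segments whose images have length at most $c/K$. Continue $v_0$ horizontally along them. Let $v_j$ be the value at $\zeta_j$ and let $w_j=H_x(\zeta_j)^{-1}v_j$. As long as $|w_j|\leq2|v_0|$, Lemma~\ref{local}(1) applies and gives
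\[
|w_{j+1}-w_j|\leq CK^4|w_j|^2.
\]
These errors add up to at most $CK^6|v_0|^2$, which is at most $|v_0|$ if $b$ is large. So the continuation reaches $\zeta$, with norm at most $CK\delta$. By Lemma~\ref{local}(2), the same local sections serve for all segments close to $[0,\zeta]$. We obtain a smooth horizontal section $s$ of $u_x^*N$ over $\Omega$.

Put $\psi=\exp s\colon\Omega\to L_y$ and $\sigma=\delta^{1/4}$. For $b$ large, $\psi$ is $(1+\sigma^2)$-quasiregular and $d(\psi,u_x)\leq\sigma^2$. Let $\phi$ be a Riemann map of $\Omega$, and write $\psi\circ\phi=u_{\tilde y}\circ\Psi$ with $\Psi(0)=0$. We have $|\phi(\sigma)|=\sigma\crad\Omega+O(\sigma^2)$, and $|\Psi(\sigma)|\leq\sigma+C\sigma^2$ by~\eqref{qc}. Using~\eqref{cauchy} twice,
\[
\sigma\eta(x)\crad\Omega-C\sigma^2\leq d\big(x,u_x(\phi(\sigma))\big)
\leq d\big(\tilde y,u_{\tilde y}(\Psi(\sigma))\big)+2\sigma^2\leq\sigma\eta(\tilde y)+C\sigma^2 .
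\]
It remains to divide by $\sigma$.
\end{proof}

\section{Proof of the main theorem}\label{secmain}

\subsection{Proof of the upper estimate}
The exponent $2$ comes from the next lemma. Let $\mu$ be the measure $dr\,d\vartheta$ in polar coordinates on $\D$. It dominates the area measure $dA$.

\begin{lem}\label{weak}
Let $\lambda\geq1$ be smooth on $\D$. Suppose that $\Delta\lambda\leq C_0(1-|\zeta|)^{-2}$, and that $\lambda(\zeta)\leq C_0\lambda(\xi)$ whenever $d_P(\zeta,\xi)\leq1$. Then, with $C$ depending only on $C_0$,
\[
\mu\{\lambda\geq T\}\leq C(\lambda(0)/T)^2,\qquad T>0.
\]
\end{lem}

\begin{proof}
By Jensen's formula, the mean of $\lambda$ on $|\zeta|=r$ is at most $\lambda(0)+C\ls(1-r)$. Hence $\int\lambda\,dA\leq C\lambda(0)$. We may assume $T/\lambda(0)$ so large that $\lambda<T$ on $\frac12\overline\D$.

Consider a circle of radius $r=1-\eps$ that meets $\{\lambda\geq T\}$, and cut it into closed arcs of length between $\eps$ and $2\eps$. Let $J$ be the union of the arcs that meet $\{\lambda\geq T\}$, and let $\nu\geq1$ be their number. We have $\lambda\geq cT$ on $J$. Define
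\[
\chi(\zeta)=\max\Big(|\zeta|^2,\ \max_{a\in J}\re(\bar a\zeta)\Big)-|\zeta|^2 .
\]
This function is non-negative and supported in $r\overline\D$. The function $\chi+|\zeta|^2$ is convex. On the cone over $J$, it equals $\max(|\zeta|^2,r|\zeta|)$, whose radial derivative jumps by $r$ across $J$. Thus $\Delta\chi\geq r\,|d\zeta|_{|J}-4\,dA$ as measures, and
\[
\int\chi\,\Delta\lambda\,dA=\int\lambda\,\Delta\chi\geq c\nu\eps T-C\lambda(0).
\]
Where $\chi>0$, we have $2\chi=r^2-|\zeta|^2-|\zeta-a|^2$ for some $a\in J$. With $h=1-|\zeta|\geq\eps$, this gives $\chi\leq h$ and $d(\zeta,J)\leq\sqrt{2h}$. So $\{\chi>0\}$ meets the circle of radius $1-h$ in a set of length at most $C\min(1,\nu\sqrt h)$, and
\[
\int\chi\,\Delta\lambda\,dA\leq C\int_0^1\min(1,\nu\sqrt h)\,\frac{dh}h\leq C(1+\log\nu).
\]
It follows that $\nu\eps T\leq C\lambda(0)\nu^{1/3}$, that is, $\nu\leq(\eps_0/\eps)^{3/2}$ with $\eps_0=C\lambda(0)/T$. Since $\nu\geq1$, this forces $\eps\leq\eps_0$. Finally,
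\[
\mu\{\lambda\geq T\}\leq C\int_0^{\eps_0}\eps\,(\eps_0/\eps)^{3/2}\,d\eps\leq C\eps_0^2.\qedhere
\]
\end{proof}

The following criterion is valid for any isolated singularities.

\begin{prop}\label{criterion}
The estimate~\eqref{sharp} holds as soon as
\begin{equation}\label{H}
\ell(u_x(\zeta))+\log^+\|H_x(\zeta)\|\leq C\ell(x),\qquad x\in M\setminus E,\quad d_P(0,\zeta)\leq1.
\end{equation}
\end{prop}

\begin{proof}
Reversing the path, we see that~\eqref{H} also holds for $H_x(\zeta)^{-1}$. Choose a smooth function $\tilde\ell\geq1$ on $M\setminus E$, equal to $-\log|z|$ near the center of a chart at each singular point. Then $\tilde\ell\asymp\ell$, and the Levi form of $\tilde\ell$ is at most $Cg_M$. As $\eta$ is bounded, $\lambda=\tilde\ell\circ u_x$ satisfies the hypotheses of Lemma~\ref{weak}, uniformly in $x$. Put
\[
W(\zeta)=\lambda(0)+\int_{[0,\zeta]}\lambda\,ds_P\asymp\sum_{0\leq j\leq d_P(0,\zeta)}\lambda(\zeta_j),
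\]
where $ds_P$ is hyperbolic length and $\zeta_j\in[0,\zeta]$ is at hyperbolic distance $j$ from $\zeta$.

If $W(\zeta)\geq T$, then $\lambda(\zeta_j)\geq cTe^{-j/4}$ for some $j$. In the variable $R=d_P(0,\cdot)$, we have $\mu\asymp e^{-R}dR\,d\vartheta$. So pushing a set radially outwards by the distance $j$ multiplies its measure by at most $Ce^{-j}$. Lemma~\ref{weak} yields
\begin{equation}\label{W}
\mu\{W\geq T\}\leq C\sum_{j\geq0}e^{-j}e^{j/2}(\lambda(0)/T)^2\leq C(\ell(x)/T)^2.
\end{equation}

The set $\Omega=\{W<T\}$ is open and star-shaped, and contains $\frac12\overline\D$ if $T\geq C\ell(x)$. When $d_P(\zeta,\xi)\leq1$, the geodesics $[0,\zeta]$ and $[0,\xi]$ stay at bounded distance, so $W(\zeta)\asymp W(\xi)$. The $1$-neighbourhood of $\D\setminus\Omega$ therefore lies in $\{W\geq cT\}$. By~\eqref{W} and Theorem~\ref{RW}, $1-\crad\Omega\leq C(\ell(x)/T)^2$. Moreover, \eqref{H} shows that~\eqref{four} holds on $\Omega$ for the standard gauge, with $K=e^{C_1T}$ for a constant $C_1$.

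Let $\delta=d(x,y)$. We may suppose that $\log(1/\delta)/\ell(x)$ is large, since otherwise~\eqref{sharp} follows from $\eta(y)>0$. Proposition~\ref{compare}, with $T=\log(1/\delta)/(bC_1)$, gives
\[
\eta(x)-\eta(y)\leq C\eta(x)(\ell(x)/T)^2+C\delta^{1/4}.
\]
The last term is absorbed by the first, because $\eta(x)\geq c\rho(x)^m\geq c\delta^{1/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $ds$ be the length element of $g_M$. By~\eqref{size}, along the leaves,
\begin{equation}\label{dl}
|d\ell|\leq ds/\rho\leq C\ell\,ds_P.
\end{equation}
So $\ell\leq C\ell(x)$ on a path of hyperbolic length $1$ from $x$, and such a path is a union of $O(\ell(x))$ pieces of length at most $c\rho$. The holonomy along each piece is bounded, by Lemma~\ref{local} with $m=1$. This proves~\eqref{H}, hence~\eqref{sharp}. The other assertions follow since $\eta\ell^2$ is bounded.
\end{proof}

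\subsection{Proof of the lower estimate}
We prove Theorem~\ref{main}(2). Let $X$ generate $\F$ on a small coordinate ball $B$ centered at $p$, and let $A=DX(p)$. The existence of a separatrix is classical. If $\kappa$ is an eigenvalue of maximal modulus, then $\|(j\kappa-A)^{-1}\|=O(1/j)$ for $j\geq2$, and the method of majorants solves $X(\gamma(s))=\kappa s\gamma'(s)$ with $\gamma'(0)$ an eigenvector.

Let now $\gamma$ be the normalization of any separatrix. Since $|X(z)|\asymp|z|$, the lift of $X$ by $\gamma$ has a simple zero. After linearizing this lift and multiplying $X$ by a constant, we have
\[
\varphi^t(\gamma(s))=\gamma(se^{it}).
\]
As $p$ is not positive, some eigenvalue is not in $i\mathbb R_+$. So there is $\tau$ with $|\tau|=1$ and $\im\tau>0$ such that $\tau A$ has an eigenvalue with positive real part, and none on the imaginary axis. Lyapunov's construction gives a Hermitian form $q$, positive on some unit vector $v$, such that, after shrinking $B$,
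\begin{equation}\label{lyap}
\re q\big(\tau X(z)-\tau X(z'),z-z'\big)\geq|z-z'|^2,\qquad z,z'\in B.
\end{equation}
Fix $x\neq p$ on the separatrix, with $\varphi^t(x)\in\frac12B$ for $\im t\geq0$.

Suppose that the conclusion fails. Then there are $\eps_k=e^{-T_k}\to0$ such that
\begin{equation}\label{absurd}
\sup\{|\eta(z)-\eta(z')|\ :\ z\in V,\ d(z,z')\leq\eps_k\}=o(T_k^{-2}).
\end{equation}

\begin{lem}\label{spread}
Let $z\in L$ and $d(z_k,z)=O(\eps_k^2)$. Let $Z$ be a generator near $z$, with flow $\psi^t$, and let $U=\log(2/\eta_Z)$. Under~\eqref{absurd}, the functions
\[
w_k(t)=T_k^2\big(U(\psi^tz_k)-U(\psi^tz)\big)
\]
tend to $0$ uniformly near $t=0$.
\end{lem}

\begin{proof}
By Theorem~\ref{main}(1), the $w_k$ are bounded on a disk that depends only on $z$ and $Z$. By~\eqref{liou}, $\Delta w_k=a_kw_k$ with $a_k\to2e^{2U(\psi^tz)}$ uniformly. Hence $(w_k)$ is relatively compact for locally uniform convergence. Its limits solve an elliptic equation with analytic coefficients, so they are real analytic.

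Call $z\in L$ \emph{flat} if $\eta(z_k)-\eta(z)=o(T_k^{-2})$ for every sequence with $d(z_k,z)=O(\eps_k^2)$. The limits of $(w_k)$ vanish at every $t$ for which $\psi^tz$ is flat. If such $t$ fill a non-empty open subset of the disk, then $w_k\to0$ for all choices of $(z_k)$, and the whole disk consists of flat points. So the interior of the set of flat points is closed in $L$. It contains $V$, and hence equals $L$.
\end{proof}

Put $y_k=x+\eps_k^3v$ and $U=\log(2/\eta_X)$, and define
\[
U_0(t)=U(\varphi^tx),\qquad U_k(t)=U(\varphi^ty_k),\qquad \widehat U_k(t)=U_k(T_kt)+\log T_k.
\]
By Gr\"onwall's lemma, there is $a>0$ such that $\varphi^ty_k$ is defined on the half-disk $\Pi_k=\{|t|<2aT_k,\ \im t\geq0\}$, with $|\varphi^ty_k-\varphi^tx|\leq\eps_k^2$ and $|\varphi^tx|\geq c\eps_k$. Since $\ell(\varphi^tx)\asymp1+\im t$, the estimates~\eqref{size} and~\eqref{sharp} give, on $\Pi_k$,
\begin{equation}\label{Uk}
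e^{-U_k}\asymp e^{-U_0}\asymp1+\im t,\qquad |U_k-U_0|\leq C(1+\im t)^2T_k^{-2}.
\end{equation}

\begin{lem}\label{halfplane}
Along a subsequence, $e^{-\widehat U_k}\to c\im t$ on $\Pi=\{|t|<a,\ \im t>0\}$, with $c>0$.
\end{lem}

\begin{proof}
By~\eqref{liou}, the functions $Q_k=\partial_t^2U_k-(\partial_tU_k)^2$, $k\geq0$, are holomorphic; up to a factor $2$, they are the Schwarzian derivatives of the developing maps. Let $|t|\leq aT_k$ and $\im t\geq1$. We apply interior elliptic estimates to $U_k$, $U_0$ and their difference, on the disk of center $t$ and radius $\frac12\im t$. By~\eqref{Uk}, for $j=1,2$,
\[
|\nabla^jU_k|+|\nabla^jU_0|\leq C(\im t)^{-j},\qquad |\nabla^j(U_k-U_0)|\leq C(\im t)^{2-j}T_k^{-2}.
\]
Hence $|Q_k-Q_0|\leq CT_k^{-2}$ and $|Q_0|\leq C(\im t)^{-2}$. As $Q_0$ is $2\pi$-periodic, it follows that $Q_0=O(e^{-\im t})$.

By periodicity, the points $\varphi^tx$ with $\frac12\leq\im t\leq\frac32$ form a compact subset of $L$. Lemma~\ref{spread} therefore shows that $T_k^2(U_k-U_0)\to0$ uniformly on the part of $\Pi_k$ in this strip. So $T_k^2(Q_k-Q_0)\to0$ uniformly on $\{\im t=1,\ |t|\leq aT_k\}$. The two-constants theorem now gives $T_k^2(Q_k-Q_0)(T_kt)\to0$, and thus $T_k^2Q_k(T_kt)\to0$, for $t\in\Pi$.

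By~\eqref{Uk}, a subsequence of $e^{-\widehat U_k}$ converges smoothly on $\Pi$ to a function $G\asymp\im t$. Since $\partial_t^2e^{-\widehat U_k}=-T_k^2Q_k(T_kt)e^{-\widehat U_k}$, we have $\partial_t^2G=0$. Being real, $G$ is a linear combination of $1$, $\re t$, $\im t$ and $|t|^2$. It vanishes on a real interval, so it is a multiple of $\im t$.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{main}(2)]
By~\eqref{lyap}, $q(\varphi^{s\tau}y_k-\varphi^{s\tau}x)\geq c\eps_k^6e^{cs}$ for $s\geq0$, as long as the orbit of $y_k$ stays in $B$. So this orbit first meets $\partial B$ at a time $s=s_kT_k$ with $a\leq s_k\leq C$. Since $|X(z)|\leq C|z|$, the functions
\[
\lambda_k(s)=\ell(\varphi^{s\tau T_k}y_k)/T_k,\qquad0\leq s\leq s_k,
\]
are uniformly Lipschitz, and $\lambda_k(s_k)\to0$. Pass to a subsequence such that $s_k$ converges and $\lambda_k$ tends to a continuous function $\lambda$. We have $\lambda(s)\asymp s$ for small $s$, and $\lambda$ has a first positive zero $s_*$.

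Let $0<s<s_*$. For large $k$, the flow from $\varphi^{s\tau T_k}y_k$ is defined on a disk of radius $c\lambda(s)T_k$, on which $\ell\asymp\lambda(s)T_k$. Thus $\widehat U_k$ continues to the disk of center $s\tau$ and radius $c\lambda(s)$, where $e^{-\widehat U_k}\asymp\lambda(s)$ by~\eqref{size}. After another extraction, $e^{-\widehat U_k(s\tau)}$ tends to a real analytic function on $(0,s_*)$ that is comparable to $\lambda$. By Lemma~\ref{halfplane}, this function is $cs\im\tau$ for small $s$, and hence on the whole interval. This contradicts $\lambda(s_*)=0$.
\end{proof}

\subsection{Proof of the H\"older estimate}
Suppose that all the singularities are positive. We build a gauge in which the neighbourhood of each of them is a cylinder.

Normalize $X$ at $p\in E$ so that its eigenvalues $\kappa_j$ are positive. By the Poincar\'e--Dulac theorem~\cite[Section~5]{IY}, in suitable coordinates $X$ is a polynomial field on $\C^n$ with flow
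\begin{equation}\label{PD}
\varphi^t(z)=\big(e^{\kappa_jt}P_j(t,z)\big)_{1\leq j\leq n},
\end{equation}
where the $P_j$ are polynomials vanishing for $z=0$. A suitable small ellipsoid $\Sigma$ meets each orbit of the real flow in $\C^n\setminus\{0\}$ once and transversally. Let $g$ be the Hermitian metric that is invariant under the real flow and Euclidean at the points of $\Sigma$. If $w=\varphi^s(z)$ with $z\in\Sigma$ and $s\in\mathbb R$, then~\eqref{PD} gives $e^{|s|}\leq C(|w|+|w|^{-1})^C$. Consequently,
\begin{equation}\label{gpoly}
|v|_g=|D\varphi^{-s}(w)v|\leq C(|w|+|w|^{-1})^{b_1}|v|,\qquad v\in T_w\C^n,
\end{equation}
for some $b_1\geq1$. Inside $\Sigma$, we also have $|v|\leq C|v|_g$.

For $z\in\Sigma$ and imaginary $t$, both $|\varphi^tz|$ and $\|D\varphi^t(z)\|$ grow at most polynomially in $|t|$. So does $|\varphi^tz|^{-1}$, as one sees by applying~\eqref{PD} to $z=\varphi^{-t}(\varphi^tz)$. By~\eqref{gpoly} and the invariance of $g$,
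\begin{equation}\label{polyhol}
\|D\varphi^t(z)\|_g\leq C(1+|t|)^C,\qquad t\in\C,\ z\neq0.
\end{equation}
We keep $g$ inside the ellipsoids and extend it to $M\setminus E$. The real flow preserves $g$ and $\F$ and has a compact section, so $(g,1)$ is a gauge.

Inside the ellipsoids, $|X|_g\asymp1$. By~\eqref{dl}, a leafwise path of hyperbolic length $R$ from $z$ has $g$-length at most $C\ell(z)e^{CR}$. If it stays inside an ellipsoid, its flow time has the same bound. Its holonomy and the inverse then have norm at most $C(\ell(z)e^R)^C$, by~\eqref{polyhol}.

Cut a geodesic of length at most $R$ from $x$ into at most $R+1$ pieces of length at most $1$. On a piece that is not inside an ellipsoid, $\ell$ and the holonomy are bounded. A maximal run of the other pieces starts at $x$, or at a point where $\ell\leq C$. Multiplying the bounds, we get~\eqref{four} on $\D_R$ with $K=(2\ell(x)e^R)^{C_1}$.

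Let $\delta_g=d_g(x,y)$ and $\beta=\min(\frac14,\frac1{bC_1})$, and define $R$ by $e^{-R}=2\ell(x)\delta_g^\beta$. If $R>0$, Proposition~\ref{compare} applies to $\D_R$, and $1-\crad\D_R\leq2e^{-R}$. Therefore
\[
\eta(x)-\eta(y)\leq C(\eta(x)\ell(x)+1)\delta_g^\beta\leq C\delta_g^\beta.
\]
This is trivial if $R\leq0$. Finally, let $\delta=d(x,y)\leq1$. If $\rho(x)\geq2\delta^{1/(2b_1)}$, then $\delta_g\leq C\delta^{1/2}$ by~\eqref{gpoly}. Otherwise, $\eta(x)\leq C\delta^{1/(4b_1)}$ by~\eqref{size}. This completes the proof of Theorem~\ref{main}.\qed

\subsection{Proof of Corollary~\ref{cor}}
It suffices to find a singularity that is not positive. Suppose that there is none, and let $\nu=\#E\geq1$. Denote by $N_\F$ the normal sheaf. The Baum--Bott formula~\cite{BB} and the inequality of arithmetic and geometric means give
\[
c_1(N_\F)^n=\sum_{p\in E}\frac{(\operatorname{Tr}DX(p))^n}{\det DX(p)}\geq n^n\nu.
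\]
On $\PP^n$, the left side is $(n+d)^n\leq(nd)^n$, whereas $\nu=1+d+\dots+d^n>d^n$. This is a contradiction.

On a surface, $N_\F^2\geq4\nu>0$, so $M$ is projective and one of $N_\F,N_\F^*$ is big. By Bogomolov's theorem, a line subsheaf of $\Omega^1_M$ is not big. Hence $N_\F$ is big. On each branch of an irreducible invariant curve $\Gamma$ at a point of $E$, the generator has a simple zero. So $K_\F\cdot\Gamma=-\chi(\Gamma\setminus E)$, which is positive because the leaves are hyperbolic. By the cone theorem of Bogomolov and McQuillan (see~\cite[Theorem~6.3]{Spi}), if $K_\F$ is not nef, it is negative on an invariant rational curve. Thus $K_\F$ is nef.

Now $c_1(M)=N_\F-K_\F$ and $c_2(M)=\nu-K_\F\cdot N_\F$; see~\cite{Bru}. Hence
\[
c_1^2-2c_2=K_\F^2+N_\F^2-2\nu>0,\qquad c_1^2-3c_2=K_\F^2+K_\F\cdot N_\F+N_\F^2-3\nu>0.
\]
But every projective surface satisfies $c_1^2\leq\max(2c_2,3c_2)$, by the Bogomolov--Miyaoka--Yau inequality and the classification of surfaces~\cite{BHPV}.\qed

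\section{Arbitrary singularities on surfaces}\label{secsurf}

\subsection{Geometric setup}
Let $n=2$, and let $X=(X_1,X_2)$ generate $\F$ near the closure of a small coordinate ball $B$ centered at $p\in E$. A \emph{leaf disk} is a holomorphic immersion $f\colon\D\to B\setminus\{0\}$ with image in a leaf. Since $\eta$ is bounded, there is $r_0>0$ such that $f_z(\zeta)=u_z(r_0\zeta)$ is a leaf disk for all $z$ close to $p$. The first half of~\eqref{H} requires no hypothesis.

\begin{lem}\label{harnack}
We have $\ell(u_z(\zeta))\asymp\ell(z)$ for $d_P(0,\zeta)\leq1$. Moreover, $\eta\leq C\rho^c$.
\end{lem}

\begin{proof}
By the Camacho--Sad theorem~\cite{CS}, there is an irreducible invariant curve $S=\{F=0\}$ through $p$. We may assume that $|F(z)|\leq|z|$, and that $S$ is parametrized by $(s^\nu,O(s^\nu))$. Along $S$, the function $X_1$ vanishes to a finite order $\nu'\geq\nu$ in $s$. So $X_1^\nu/z_1^{\nu'}$ has a limit $a\neq0$ along $S$. By \L ojasiewicz's inequality, for $b$ large and $B$ small,
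\[
|z|\leq C|z_1|\quad\text{and}\quad|X_1^\nu/z_1^{\nu'}-a|<|a|\qquad\text{on }\ \mathcal C=\{z\in B\setminus\{0\}:|F(z)|\leq|z|^b\}.
\]

Let $f=(f_1,f_2)$ be a leaf disk and $\lambda=-\log|f(0)|\geq1$. We claim that $|f|\geq e^{-C\lambda}$ on $\frac12\D$. As $S$ is invariant, $G=-\log|F\circ f|$ is either positive harmonic or identically infinite. Let $K\geq1$ be a constant to be chosen. If $G(0)\leq7bK\lambda$, the claim follows from Harnack's inequality and $|F(z)|\leq|z|$.

Otherwise, $G\geq bK\lambda$ on $\frac34\D$, and $f$ maps into $\mathcal C$ every point of this disk where $|f|\geq e^{-K\lambda}$. In particular, $|f_1(0)|\geq ce^{-\lambda}$. By Cartan's minimum modulus theorem, $|f_1|\geq e^{-C_1\lambda}$ on a circle of radius $r\in(\frac12,\frac34)$, with $C_1$ independent of $K$. Take $K=C_1+1$, and suppose that $|f_1|<e^{-K\lambda}$ at a point of $r\D$.

Choose a regular value $h\in(e^{-K\lambda},e^{-C_1\lambda})$ of $|f_1|$. The component $\Omega$ of $\{|f_1|<h\}$ containing that point is a disk, by the maximum principle. The map $f_1\colon\Omega\to h\D$ is proper, of some degree $j\geq1$, so it has $j-1$ critical points. They are the zeros of $X_1\circ f$, because $f$ is an immersion. Since $f(\partial\Omega)\subset\mathcal C$, the argument principle gives $\nu(j-1)=\nu'j$. This is impossible, and the claim is proved.

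Apply the claim to $f_z$, iterate it, and exchange the endpoints. This gives the first assertion, which is clear for $z$ far from $E$ and $\zeta$ small. It follows that $|f_z|\leq C\rho(z)^c$ on a fixed disk, and Cauchy's estimate gives the second assertion.
\end{proof}

To estimate the holonomy, consider the leafwise holomorphic form $\theta=(\dv X)\,dt$. By Liouville's formula, the flow multiplies $\det(X,v)$ by $\exp\int\theta$. The norm of $v$ in $TM/T\F$ is comparable to $|\det(X,v)|/|X|$. With Lemma~\ref{harnack} and the mean value inequality, we get
\begin{equation}\label{holo}
\big|\log\|H_z(\zeta)\|\big|\leq C\ell(z)+C\int_{\frac12\D}|f_z^*\theta|\,dA,\qquad|\zeta|\leq r_0/4.
\end{equation}

Let $\pi\colon\widetilde B\to B$ be a reduction of singularities~\cite{Bru}, with non-empty exceptional divisor $D=\bigcup D_i$. After further blow-ups, only invariant components of $D$ carry singular points. These points are non-degenerate or saddle-nodes. A saddle-node has two formal separatrices: a convergent strong one, and a central one tangent to the kernel of the linear part. Let $\mathcal S$ be the set of saddle-nodes whose central curve is not in $D$. Its elements correspond to the weak separatrices at $p$, which are unaffected by further blow-ups. We identify $\widetilde B\setminus D$ with $B\setminus\{0\}$, write $\tilde f$ for the lift of $f$, and fix a Hermitian metric near the closure of $\widetilde B$. The next statement is a form of the lemma on the logarithmic derivative.

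\begin{lem}\label{logder}
Let $\mathcal W$ be an open neighbourhood of $\mathcal S$. There is $C$ such that every leaf disk satisfies
\[
\int_{\frac12\D}\|\tilde f'\|^2dA\leq C\ell(f(0)),\qquad
\int_{\frac12\D\setminus\tilde f^{-1}(\mathcal W)}|f^*\theta|\,dA\leq C\ell(f(0)).
\]
\end{lem}

\begin{proof}
Some divisor $-\sum a_iD_i$ with $a_i>0$ is $\pi$-ample. Let $\sigma_i$ be the norm of the canonical section of $\mathcal O(D_i)$. For suitable metrics on these bundles, $\Phi=\sum a_i\log\sigma_i+C|\pi|^2-C'$ is negative and has Levi form bounded from below by a positive constant off $D$. The same holds for $\Phi+\eps\log\sigma_i$ with $\eps$ small. All these functions are at least $-C\ell$, because $|\pi|\leq C\sigma_i$.

By the Riesz representation, a negative subharmonic function $h$ on $\D$ satisfies $\int_{\frac12\D}(\Delta h+|\nabla h|)\,dA\leq C|h(0)|$. Composing the above functions with $\tilde f$, we get
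\begin{equation}\label{L1}
\int_{\frac12\D}\Big(\|\tilde f'\|^2+\sum_i|\nabla\log\sigma_i\circ\tilde f|\Big)dA\leq C\ell(f(0)).
\end{equation}

In a chart of $\widetilde B$, write $\pi^*X=\phi\widetilde X$, where $\widetilde X$ generates the reduced foliation and has time form $d\tilde t$. If $J$ is the Jacobian of $\pi$, then
\begin{equation}\label{theta}
\theta=(\dv\widetilde X)\,d\tilde t+d\log(\phi J).
\end{equation}
Here $\phi J$ is a unit times a product of integer powers of equations of the $D_i$. Near a regular point, $|\tilde f^*d\tilde t|\leq C\|\tilde f'\|$. A singular point outside $\mathcal S$ lies on an invariant component $\{x=0\}$ of $D$ whose transverse eigenvalue is not zero. There, $\widetilde Xx/x$ is a unit, so $|d\tilde t|\leq C|dx/x|$. By compactness, outside $\tilde f^{-1}(\mathcal W)$, the function $|f^*\theta|$ is at most $C$ times one plus the integrand of~\eqref{L1}.
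\end{proof}

\subsection{Local study of a saddle-node}
From now on, $(x,y)$ denotes coordinates at a point of $\mathcal S$. We use the following classical facts; see~\cite{MR,RT}. In Dulac coordinates, defined for $x$ small and $|y|<4$, we have $D=\{x=0\}$, and there is a generator
\[
\widetilde X=x^{k+1}\partial_x+\big(y+x^kh(x,y)\big)\partial_y,\qquad k\geq1,
\]
with $h$ and its derivatives bounded. The function $t=-1/(kx^k)$ is a time for $\widetilde X$. The central curve is the graph of a formal series $\hat y(x)$. On each of the $k$ sectors $V_j$ given by $|\arg t|<5\pi/4$, there is a solution $y_j(x)$ with asymptotic expansion $\hat y$. Consecutive sectors overlap around a ray $t<0$; for $k=1$, the sector overlaps itself. If $y_j=y_{j+1}$ on all the overlaps, then $\hat y$ converges.

Any two distinct solutions satisfy
\begin{equation}\label{diff}
d\log(y-y')=dt+O(|dx/x|).
\end{equation}
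In particular, on the ray $t<0$ between $V_j$ and $V_{j+1}$,
\begin{equation}\label{stokes}
\text{either}\quad y_j\equiv y_{j+1},\qquad\text{or}\quad|y_j-y_{j+1}|=e^{-(1+o(1))|t|}.
\end{equation}

Let $z=(x,y)$ be close to the saddle-node. Note that $\ell(z)\asymp\log(1/|x|)$. Choose $j$ such that $|\arg t|\leq\pi$ in $V_j$, and put
\[
s(z)=-\log|y-y_j(x)|\in(0,+\infty],\qquad s^*(z)=\min(s(z),c_0|t|),
\]
with a small constant $c_0<\frac14$. On a ray $t<0$ there are two choices of $j$; by~\eqref{stokes}, they change $s^*$ by $o(1)$. By~\eqref{diff}, the flow from $z$ is defined for times $\tau$ in the square
\[
\Sigma=\{|\re\tau|<s^*,\ |\im\tau|<s^*\},
\]
and multiplies $|y-y_j(x)|$ by a factor between $\frac12|e^\tau|$ and $2|e^\tau|$. It is injective, because it adds $\tau$ to $t$. Its lift by $u_z$ is thus a univalent map $\zeta\colon(\Sigma,0)\to(\D,0)$. Write $\tilde\eta=\eta/\|\pi_*\widetilde X\|$, which equals $(1-|\zeta|^2)/|\zeta'|$ along the flow. The Schwarz lemma and Koebe's theorem give, at $z$,
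\begin{equation}\label{koebe}
\tilde\eta\geq s^*,\qquad|\nabla_\tau\log\tilde\eta|\leq4/s^*.
\end{equation}

\begin{lem}\label{node}
There are an integer $b_0$ and a constant $C$ with the following property. Let $x$ be small and $s(z)\geq b_0\log(1/|x|)$. If $s(z)\leq c_0|t|$, or if $\hat y$ diverges, then $\tilde\eta(z)\leq Cs^*(z)$.
\end{lem}

\begin{proof}
Suppose first that $s=s(z)\leq c_0|t|$. Koebe's theorem gives $|\zeta(\tau)|\geq|\tau|/(6\tilde\eta(z))$ on $\Sigma$. So $\log|6\tilde\eta(z)\zeta(\tau)/\tau|$ is a positive harmonic function, equal to $\log6$ at $0$. For $s-1<a<s$, the harmonic measure of $\Sigma\cap\{\re\tau<a\}$ from $0$ has density at least $c/s$ on the middle half of its right side. The mean of our harmonic function on
\[
\Sigma'=\{s-1<\re\tau<s,\ |\im\tau|<s/2\}
\]
is therefore bounded. Hence $|\zeta|\leq C_1s/\tilde\eta(z)$ on at least half of $\Sigma'$.

For times in $\Sigma'$, we have $|y|\asymp1$, so $\widetilde X$ is bounded away from zero on $\widetilde B$. If $C_1s/\tilde\eta(z)<r_0/2$, the first inequality of Lemma~\ref{logder}, applied to $f_z$, gives $cs\leq C\log(1/|x|)$. This is false for $b_0$ large. Thus $\tilde\eta(z)\leq2C_1s/r_0$.

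Suppose now that $s(z)>c_0|t|$ and that $\hat y$ diverges. We claim that a leafwise path from $z$, of length at most $8$ for $|dx/x|$, reaches a point where $s\leq c_0|t|$. If not, the solution $y$ through $z$ continues along all such paths and stays bounded. Choose $j$ with $y_j\not\equiv y_{j+1}$. Follow the circle through $x$, for a length at most $\pi$, to a point $x_1$ of the corresponding ray, where $t=-|t_1|$. From there, a path of length at most $\pi+1$ in $V_j$ leads to the point where $t=e^k|t_1|$. By~\eqref{diff},
\[
|y(x_1)-y_j(x_1)|\leq Ce^{-(1+e^k)|t_1|}.
\]
The same holds for $y_{j+1}$. This contradicts~\eqref{stokes} and proves the claim.

Stop the path at the first such point $z'$. Along it, $s^*\asymp|t|$, and the flow time has length $O(|t|)$. By~\eqref{koebe} and the first case, $\tilde\eta(z)\leq C\tilde\eta(z')\leq C|t|$.
\end{proof}

\subsection{Proof of Theorem~\ref{surf}}
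There are four implications to establish.

\smallskip
\emph{No weak separatrix.} Take $\mathcal W=\emptyset$ in Lemma~\ref{logder}. Together with~\eqref{holo} and Lemma~\ref{harnack}, this gives~\eqref{H}. Proposition~\ref{criterion} yields~\eqref{sharp}.

\smallskip
\emph{Some weak separatrix.} Fix a large integer $b\geq b_0$, and let $x\to0$ with $t>0$. Put $z=(x,y_j(x))$ and $z'=(x,y_j(x)+x^b)$. By~\eqref{koebe} and Lemma~\ref{node}, $\tilde\eta(z)\geq c_0|t|$ and $\tilde\eta(z')\leq Cb\log(1/|x|)$. The function $\|\pi_*\widetilde X\|$ is Lipschitz and bounded from below by a fixed power of $|x|$. So it has comparable values at $z$ and $z'$, and $\eta(z')/\eta(z)\to0$. On the other hand, $\ell(z)/\ls d(z,z')\leq C/b$. For $b$ large, this contradicts~\eqref{sharp} with any given positive exponent.

\smallskip
\emph{Only divergent weak separatrices.} At each point of $\mathcal S$, let $P$ be the Taylor polynomial of degree $b_0+1$ of $\hat y$. For a small $r_1$, consider
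\[
\mathcal H=\{0<|x|<r_1,\ |y-P(x)|<|x|^{b_0+1}\}.
\]
By Lemma~\ref{node} and~\eqref{koebe}, we have $\tilde\eta\leq C|t|$ on $\mathcal H$, and $|d\log\tilde\eta|\leq C\,ds_P$ along the leaves in $\mathcal H$. On the boundary of $\mathcal H$ in $M\setminus E$, we have $s^*\leq C\ell$, hence $\tilde\eta\leq C\ell$.

Define $\Lambda=\ell+\tilde\eta$ on the sets $\mathcal H$, and $\Lambda=\ell$ elsewhere. Then $\Lambda\leq C\rho^{-C}$. Moreover, $\Lambda(z')\leq C\Lambda(z)$ if $d_P(z,z')\leq1$. Indeed, a geodesic from $z$ to $z'\in\mathcal H$ either stays in $\mathcal H$, or enters it for the last time at a point where $\tilde\eta\leq C\ell(z)$, by Lemma~\ref{harnack}.

After $b_0+1$ more blow-ups, $\mathcal H$ is the complement of the divisor in a neighbourhood of the new saddle-node. So Lemma~\ref{logder} controls $\theta$ outside the sets $\mathcal H$. Inside them, $|\theta|\leq C\tilde\eta\,ds_P$ by~\eqref{theta}. The right side of~\eqref{holo} is therefore at most $C\Lambda(z)$. By iteration, \eqref{four} holds at $z$ on $\D_R$ for the standard gauge, with
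\[
b\log K=C_1\big(e^R/\rho(z)\big)^{C_1}.
\]
Here $b$ is the exponent of Proposition~\ref{compare}. Let $T=\log(1/d(z,z'))\geq1$, and choose $R$ such that $b\log K=T$. That proposition gives
\[
\eta(z)-\eta(z')\leq C\rho(z)^{-1}T^{-1/C_1},
\]
and this is trivial if $R\leq0$. We use this bound when $\rho(z)\geq T^{-1/(2C_1)}$, and the bound $\eta(z)\leq C\rho(z)^c$ otherwise. We get $\omega(\delta)\leq C(\ls\delta)^{-\alpha}$ for some $\alpha>0$, which implies~\eqref{eqB}.

\smallskip
\emph{A convergent weak separatrix.} Let $Y=y-\hat y(x)$. Let $F$ be a reduced equation of the image of $\{Y=0\}$ in $B$, with $|F|<1$. Near the saddle-node, $F\circ\pi$ is a unit times $x^\nu Y$. So $d\log F=(1+o(1))\,dt$ along the leaves.

Let $T\to\infty$ and $\sigma=\frac1k\log T$. Write $x=e^{i\sigma w}$, with $w$ in the rectangle $\Pi=\{|\re w|<1,\ 0<\im w<1\}$. Then $k|t|=T^{\im w}$. By~\eqref{diff}, the solution with $Y=e^{-3T}$ at $w=i/2$ is defined on $\Pi$, and satisfies $e^{-5T}\leq|Y|\leq e^{-T}$. Let $z_T(w)$ be the corresponding point, and let $2|dw|/G_T(w)$ be the Poincar\'e length element of its leaf.

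Fix $w\in\Pi$ and let $f=f_{z_T(w)}$. On $\frac12\D$, Harnack's inequality gives $-\log|F\circ f|\asymp T$ and $|(\log F\circ f)'|\leq CT$, while $\ell\circ f\asymp\sigma\im w$ by Lemma~\ref{harnack}. Near $D$ and away from the saddle-node, $|F|$ is at least a fixed power of $\rho$. Hence $\tilde f(\frac12\D)$ shrinks to the saddle-node. It follows that $|(t\circ f)'|\leq CT$, and so $|t\circ f|\leq CT$, on $\frac12\D$. This means that $\im(w\circ f)\leq1+C/\sigma$. By the Schwarz lemma,
\begin{equation}\label{top}
G_T(w)\leq C(1-\im w)+o(1),
\end{equation}
locally uniformly on $\Pi$, with $C$ independent of $w$. Also, $G_T(w)\geq d(w,\partial\Pi)$. By~\eqref{liou}, a subsequence of $G_T$ tends to a real analytic function $G$ on $\Pi$.

Let $z_T^0(w)$ be the point of $\{Y=0\}$ with the same coordinate $x$, and define $G_T^0$ accordingly. This curve is a cusp of its leaf, where the Poincar\'e length element is asymptotic to $|dx|/(|x|\log(1/|x|))$. Thus $G_T^0\to2\im w$.

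Suppose that~\eqref{eqB} holds. Then
\[
|\eta(z_T)-\eta(z_T^0)|\leq C(\sigma/T)^\alpha,\qquad\eta(z_T^0)\geq c\rho(z_T^0)^m\geq cT^{-C\im w}.
\]
The derivatives of $z_T$ and $z_T^0$ differ by at most $T^Ce^{-T}$ and have norm at least $T^{-C}$. So $G_T/G_T^0\to1$ when $\im w$ is small. By analyticity, $G=2\im w$ on all of $\Pi$. This contradicts~\eqref{top} for $\im w$ close to $1$.\qed

\medskip
Here is a simple situation to which Theorem~\ref{surf} applies and Theorem~\ref{thmB} does not.

\begin{exmp}
Let $\F$ be defined by a fibration of a compact surface in which every component of every fiber has geometric genus at least $2$. The fibers may have arbitrary singularities, such as cusps. If $\eta$ were unbounded, Brody's lemma would produce an entire curve in a fiber, so $\F$ is Brody hyperbolic. A saddle-node has no non-constant holomorphic first integral, so there is no weak separatrix. Hence~\eqref{sharp} holds, and $\omega(\delta)\leq C(\ls\delta)^{-2}$ by Lemma~\ref{harnack}.
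\end{exmp}

\end{document}
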